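\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}

\title{\textbf{Normal trace for viscous flows and heat transport in piecewise smooth containers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Boussinesq convection with no-slip walls obeys
$\Nu\le C\big((\Ra/\Pra)^{1/2}+\Ra^{1/3}(\log \Ra)^{1/6}\big)$
in every piecewise smooth container in two or three dimensions.
For the flat periodic layer this removes the logarithm from the bound of Choffrut, Nobili and Otto when $\Pra\le(\Ra/\log\Ra)^{1/3}$, and halves its exponent at large Prandtl number.
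Side walls, curved walls and edges are allowed.
The proof is a duality estimate for the normal component of the velocity alone.
\end{abstract}

\section{Introduction}

A classical question on thermal convection is how much heat a flow driven by buoyancy can carry.
In a container $\Omega\subset\R^n$, $n=2,3$, the velocity $u$ and the temperature $T$ satisfy
\begin{equation}\label{BS}
\begin{gathered}
\Pra^{-1}(\partial_t u+u\cdot\nabla u)-\Delta u+\nabla p=\Ra\,T\nabla\phi,\qquad \dv u=0,\\
\partial_tT+u\cdot\nabla T=\Delta T .
\end{gathered}
\end{equation}
Here $\Ra$ is the Rayleigh number, $\Pra$ the Prandtl number and $\phi$ the potential of gravity.
The velocity vanishes on the boundary $\Gamma$.
The temperature is prescribed on a part of $\Gamma$ and the rest is insulated.
The Nusselt number is $\Nu=\langle|\nabla T|^2\rangle$, where the bracket is the average over space and long times.

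The standard example is the horizontally periodic layer $0<x_n<1$ with $\phi=x_n$, heated from below, where $\Nu$ is the mean heat flux.
There, for large $\Ra$, one knows that
\begin{align}
\Nu&\le C\,\Ra^{1/2},\label{HDC}\\
\Nu&\le C\Big(\big(\Ra\log\Ra/\Pra\big)^{1/2}+(\Ra\log\Ra)^{1/3}\Big).\label{CNO}
\end{align}
The first bound goes back to Howard \cite{Ho} and Doering and Constantin \cite{DC}.
The second is due to Choffrut, Nobili and Otto \cite{CNO}, after work of Wang \cite{Wa} for $\Pra\gtrsim\Ra$.
The exponent $1/3$ is the one predicted by Malkus \cite{Ma}, and the powers in $(\Ra/\Pra)^{1/2}$ are those proposed in \cite{SL} for the ultimate regime at large $\Pra$.
For $\Pra=\infty$ the logarithm was reduced step by step in \cite{CD}, \cite{DOR}, \cite{OS}, and Chanillo and Malchiodi \cite{CM} give a bound without it.
Stress-free plates behave differently; see \cite{DJLW} for a recent result.

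Two problems are left by \eqref{CNO}.
The first is the logarithm in its first term.
Because of it, \eqref{CNO} is weaker than \eqref{HDC} for every fixed $\Pra$ once $\Ra$ is large.
The second is the geometry.
The proof of \eqref{CNO} needs a flat layer without side walls.
The bound \eqref{HDC} extends to rough plates \cite{GD}, but we know of no analogue of \eqref{CNO} for a closed cell or for curved no-slip walls.

In this paper we solve both problems.
Our main result (Theorem \ref{MAIN}) reads
\begin{equation}\label{NEW}
\Nu\le C\Big((\Ra/\Pra)^{1/2}+\Ra^{1/3}(\log\Ra)^{1/6}\Big)
\end{equation}
for $\Ra\ge e$, $0<\Pra\le\infty$ and every Leray--Hopf solution in a piecewise $C^3$ container.
In particular
\[
\Nu\le C(\Ra/\Pra)^{1/2}\qquad\text{if}\quad \Pra\le(\Ra/\log\Ra)^{1/3}.
\]
We do not remove the logarithm from the second term of \eqref{NEW}.
Thus in the flat layer at $\Pra=\infty$ our bound does not recover \cite{OS} or \cite{CM}.
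Remark \ref{SHARP} shows where this factor comes from.

It is well known that $\Nu$ is controlled by the normal velocity close to the wall; see \cite{CD}, \cite{Se}, \cite{CNO}.
Near a flat wall $\{z=0\}$ this velocity is governed by $\partial_z^2u_n|_{z=0}$, which is the normal trace of the divergence free field $\Delta u$.
The logarithm in \eqref{CNO} enters through a maximal regularity estimate for second derivatives of $u$ in a borderline norm.

That a normal trace can avoid such a logarithm is suggested by a result of Giga and Gu \cite{GG}.
They show that the normal trace of a divergence free $BMO$ field is bounded, under a condition on its normal component only, although the field itself may diverge logarithmically.
They extend a test function from the boundary into the domain with exactly the critical regularity, apply Green's formula, and treat curved boundaries by localization in normal coordinates.
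Our proof resembles this scheme, with the roles of $L^1$ and $L^\infty$ exchanged.

Let us describe the argument in the half space.
Given a bounded function $\sigma$ on the plane $\{z=h\}$, we construct a divergence free field $\zeta$ such that, up to a term from the initial data,
\begin{equation}\label{GREEN}
\iint \sigma\,u_n|_{z=h}=\iint\big(\Ra\,T\nabla\phi-\Pra^{-1}u\cdot\nabla u\big)\cdot\zeta ,
\qquad |\zeta|\le \frac{Ch^2}{z+h}\|\sigma\|_\infty .
\end{equation}
The bound for $\zeta$ contains no logarithm.
By Hardy's inequality, used as in \cite{CNO}, the inertial term is then at most $Ch^2\Pra^{-1}\iint|\nabla u|^2$.
In the buoyancy term different heights carry different horizontal frequencies, and this reduces $\log(1/h)$ to its square root.

For a general container we use \eqref{GREEN} on small patches of the wall.
Low tangential frequencies of $\sigma$ are estimated directly from $\dv u=0$.
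For the remaining frequencies all errors caused by the cutoff, the curvature and the edges are controlled by the viscous dissipation.
Their total size is exactly what the exponent $1/3$ allows.

The paper proceeds as follows.
Section \ref{DS} fixes the domains and the solutions.
Section \ref{EX} constructs $\zeta$.
Section \ref{TR} estimates the normal velocity, and Section \ref{HT} derives \eqref{NEW}.
The computations in normal coordinates are given in the Appendix.

\section{Domains and solutions}\label{DS}

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded Lipschitz domain.
We set $d(x)=\operatorname{dist}(x,\Gamma)$ and $\Gamma_\delta=\{x\in\Omega\mid d(x)<\delta\}$.
We write $\ep=\Pra^{-1}\in[0,\infty)$ and
\[
\langle f\rangle=\limsup_{\tau\to\infty}\frac1{\tau|\Omega|}\int_0^\tau\!\!\int_\Omega f\,dx\,dt .
\]
Constants in $\lesssim$ never depend on $\Ra$, $\ep$ or the solution.
We shall use $|\Gamma_\delta|\lesssim\delta$ and Hardy's inequality $\|u/d\|_2\lesssim\|\nabla u\|_2$ for $u\in H^1_0(\Omega)$.

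\begin{definition}\label{PW}
The domain $\Omega$ is \emph{piecewise $C^3$} if there are a closed set $\Sigma\subset\Gamma$, possibly empty, and $L\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] Let $p\in\Gamma\setminus\Sigma$ and $\rho(p)=L^{-1}\min\{1,\operatorname{dist}(p,\Sigma)\}$.
After a rigid motion taking $p$ to $0$, the domain coincides in $B_{\rho(p)}(0)$ with $\{x_n>\gamma(x')\}$, where $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $\|\gamma\|_{C^3}\le L$.
\item[(ii)] $|\{x\in\R^n\mid\operatorname{dist}(x,\Sigma)<\varrho\}|\le L\varrho^2$ for $0<\varrho\le1$.
\end{enumerate}
\end{definition}

Examples are boxes, circular cylinders, spherical shells and Lipschitz polyhedra, with $\Sigma$ the set of edges.
The edges may be reentrant, as for grooved plates.

Let $\phi$ and $T_b$ be Lipschitz functions on $\overline\Omega$ with $0\le T_b\le1$.
Let $\Gamma_D\subset\Gamma$ be closed, and let $H^1_D$ consist of the functions in $H^1(\Omega)$ whose trace vanishes on $\Gamma_D$.

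\begin{definition}\label{SOL}
(i) Let $F$ be a bounded field and $u_0\in L^2(\Omega)$.
A \emph{weak flow with force $F$} is a divergence free field $u$, belonging to $L^\infty(0,\tau;L^2)\cap L^2(0,\tau;H^1_0)$ for each $\tau$, such that
\begin{equation}\label{WF}
\int_0^\infty\!\!\int_\Omega(-\ep u\cdot\partial_t\psi+\nabla u:\nabla\psi)
=\int_0^\infty\!\!\int_\Omega(F-\ep u\cdot\nabla u)\cdot\psi+\ep\int_\Omega u_0\cdot\psi(0)
\end{equation}
for all bounded divergence free $\psi\in C^1([0,\infty);H^1_0)$ which vanish for large $t$.

(ii) A \emph{Leray--Hopf solution} of \eqref{BS} is a pair $(u,T)$ with the following properties.
The field $u$ is a weak flow with force $\Ra\,T\nabla\phi$, and for all $\tau$
\begin{equation}\label{EI}
\int_0^\tau\!\!\int_\Omega|\nabla u|^2\le\frac\ep2\|u_0\|_2^2+\Ra\int_0^\tau\!\!\int_\Omega Tu\cdot\nabla\phi .
\end{equation}
Moreover $0\le T\le1$, $T-T_b\in L^2(0,\tau;H^1_D)$ for all $\tau$, and
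\begin{equation}\label{WT}
\frac{d}{dt}\int_\Omega T\eta=\int_\Omega(Tu-\nabla T)\cdot\nabla\eta\qquad\text{for all }\eta\in H^1_D .
\end{equation}
\end{definition}

The condition $0\le T\le1$ is the usual maximum principle for initial temperatures with values in $[0,1]$.
By \eqref{EI} and Poincar\'e's inequality, $\langle|\nabla u|^2\rangle$ is finite.

We next introduce normal coordinates.
In the setting of Definition \ref{PW} (i), let $\nu(y)$ be the inner unit normal at $(y,\gamma(y))$ and put
\[
X(y,z)=(y,\gamma(y))+z\nu(y),\qquad Z=\{|y|<2r,\ 0<z<r\}.
\]
Let $A=DX$, $J=\det A$ and $M=J^{-1}A^{\top}A$.

\begin{lemma}\label{NC}
There is $c_0>0$, depending only on $L$ and $n$, with the following properties for $0<r\le c_0\rho(p)$.
The map $X$ is a $C^2$ diffeomorphism of $Z$ onto a set $U\subset\Omega\cap B_{4r}(p)$, and $d\circ X=z$.
Moreover $J\simeq1$ and
\[
|M-I|\lesssim r^2+z,\qquad |\nabla M|+|\nabla J|\lesssim1 .
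\]
For $u,\psi\in H^1_0(\Omega)$ set $v=JA^{-1}(u\circ X)$, $\vartheta=JA^{-1}(\psi\circ X)$ and $P=|\nabla v|+|v|/z$. Then
\begin{enumerate}
\item[(i)] $\dv v=J(\dv u)\circ X$ and $\|P\|_{L^2(Z)}\lesssim\|\nabla u\|_{L^2(U)}$;
\item[(ii)] $J(u\cdot\psi)\circ X=Mv\cdot\vartheta$ and $(u\cdot\nabla d)\circ X=(Mv)_n=J^{-1}v_n$;
\item[(iii)] $|J(\nabla u:\nabla\psi)\circ X-\nabla v:\nabla\vartheta|\lesssim P\big((r^2+z)|\nabla\vartheta|+|\vartheta|\big)$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix.
It matters that the error is of order $r^2+z$.
Flattening the graph by a vertical shift would give an error of order $r$, which is too large for our argument.

\section{A variant of Ukai's formula}\label{EX}

In this section we work in the half space, with coordinates $(y,z)\in\R^{n-1}\times(0,\infty)$ and time $t\in\R$.
A prime denotes differentiation in $y$, or the tangential part of a vector.
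Let $(\xi,\omega)$ be the Fourier variables of $(y,t)$ and set
\[
k=|\xi|,\qquad \mu=(k^2-i\ep\omega)^{1/2},\qquad \operatorname{Re}\mu\ge k .
\]

\begin{lemma}\label{MU}
Let $b(\xi)$ be smooth away from $0$ and homogeneous of degree $\ell\in\{1,2\}$.
For $\alpha,\rho>0$ the multiplier $b(\xi)e^{-\alpha k-\rho\mu}$ has norm at most $C(\alpha+\rho)^{-\ell}$ on $L^\infty(\R^{n-1}\times\R)$, uniformly in $\ep$.
It preserves the property of vanishing for $t\ge\tau$.
\end{lemma}

\begin{proof}
We have
\[
e^{-\rho\mu}=\int_0^\infty p_\rho(s)\,e^{-sk^2}e^{i\ep s\omega}\,ds,\qquad
p_\rho(s)=\rho(4\pi s^3)^{-1/2}e^{-\rho^2/4s},
\]
and $p_\rho$ is a probability density.
The factor $e^{i\ep s\omega}$ is the shift $t\mapsto t+\ep s$, which gives the last assertion.
Hence $e^{-\rho\mu}$ is a contraction on $L^\infty$, and so is the Poisson operator $e^{-\alpha k}$.

The symbols $be^{-k}$ and $be^{-k^2}$ have integrable kernels.
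Indeed, the kernel of the dyadic piece at $k\simeq2^j$ has $L^1$ norm $O(2^{j\ell})$ for $j\le0$, and these norms decay rapidly for $j>0$.
By scaling, $be^{-\alpha k}$ has norm $O(\alpha^{-\ell})$, and $be^{-\rho\mu}$ has norm at most $C\int p_\rho(s)s^{-\ell/2}ds=C'\rho^{-\ell}$.
We use the first bound if $\alpha\ge\rho$ and the second otherwise.
\end{proof}

The next proposition extends a function on $\{z=h\}$ to a solution of the backward Stokes system.
The factorization in its proof is the one behind Ukai's solution formula \cite{Uk}.

\begin{proposition}\label{EXT}
Let $0<K\le1/h$.
Let $\sigma(y,t)$ be a Schwartz function which vanishes for $t\ge\tau$ and satisfies $\hat\sigma=0$ for $|\xi|<K$.
There are a function $q$ and an $\R^{n-1}$-valued field $a$, smooth in $(y,t)$ and $C^2$ in $z\ge0$, with the following properties.
The field $a$ vanishes for $t\ge\tau$, we have $a=\partial_za=0$ on $\{z=0\}$, and
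$\zeta=(\partial_za,-\dv'a)$ solves
\begin{equation}\label{ADJ}
-\ep\partial_t\zeta-\Delta\zeta+\nabla q=\sigma\,\delta_{z=h}\,e_n,\qquad\dv\zeta=0 .
\end{equation}
With $N=|\nabla^2a|+\ep|\partial_ta|+|q|$ and $L^2$ norms taken over space and time,
\begin{gather}
|a|+(z+h)|\zeta|\lesssim h^2\|\sigma\|_\infty,\label{E1}\\
\|(z+h)^{1/2}\zeta\|_2\lesssim h^2\|\sigma\|_2,\label{E2}\\
\|N\|_2\lesssim h^{1/2}\|\sigma\|_2,\qquad
\|zN\|_2+\|\nabla a\|_2+K\|a\|_2\lesssim hK^{-1/2}\|\sigma\|_2 .\label{E3}
\end{gather}
The constants depend only on $n$.
\end{proposition}

\begin{proof}
We do not distinguish a function from its transform in $(y,t)$, except for $\sigma$.
The operator $\mathcal L=-\ep\partial_t-\Delta$ becomes $\mu^2-\partial_z^2$.
Its Dirichlet Green function on $(0,\infty)$ is
\[
G(z,s)=\frac12\int_{|z-s|}^{z+s}e^{-\rho\mu}\,d\rho .
\]
Define
\begin{equation}\label{PHI}
\begin{gathered}
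g(z)=1_{z<h}\,e^{-k(h-z)}\hat\sigma,\qquad V(z)=\int_0^hG(z,s)g(s)\,ds,\\
\Phi(z)=\int_0^ze^{-k(z-s')}V(s')\,ds' .
\end{gathered}
\end{equation}
Then $(k+\partial_z)\Phi=V$, $\mathcal LV=g$ and $(k-\partial_z)g=\hat\sigma\delta_{z=h}$.
Since $V(0)=0$, we have $\Phi=\partial_z\Phi=0$ at $z=0$.
Put
\[
a=\nabla'\Phi,\qquad W=\mathcal L\Phi,\qquad q=-\partial_zW .
\]
Then $\zeta=(\nabla'\partial_z\Phi,k^2\Phi)$ is divergence free and $\mathcal L\zeta'+\nabla'q=0$.
Moreover
\[
\mathcal L\zeta_n+\partial_zq=(k-\partial_z)(k+\partial_z)W=(k-\partial_z)g=\hat\sigma\delta_{z=h}.
\]
This is \eqref{ADJ}.
The stated regularity follows from \eqref{PHI}, since $\hat\sigma$ is a Schwartz function supported in $k\ge K$.
By Lemma \ref{MU}, $a$ vanishes for $t\ge\tau$.

We first prove \eqref{E1}.
For $b$ as in Lemma \ref{MU},
\[
\|b\Phi(z)\|_\infty\lesssim\|\sigma\|_\infty\int_0^z\!\!\int_0^h\!\!\int_{|s'-s|}^{s'+s}
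\big((z-s')+(h-s)+\rho\big)^{-\ell}\,d\rho\,ds\,ds' .
\]
If $z\ge2h$, the sum in parentheses is at least $z-s\ge z/2$, and the domain of integration has measure at most $2zh^2$.
If $z\le2h$, the three summands lie in $[0,3h]$ and the integral is $O(h^{3-\ell})$, because $\ell<3$.
Thus
\[
\|b\Phi(z)\|_\infty\lesssim h^2(z+h)^{1-\ell}\|\sigma\|_\infty .
\]
In the same way
\[
\|\nabla'V(z)\|_\infty\lesssim\|\sigma\|_\infty\int_0^h\!\!\int_{|z-s|}^{z+s}\frac{d\rho\,ds}{(h-s)+\rho}
\lesssim\frac{h^2}{z+h}\|\sigma\|_\infty .
\]
Since $a=\nabla'\Phi$, $\zeta'=\nabla'V-k\nabla'\Phi$ and $\zeta_n=k^2\Phi$, we obtain \eqref{E1}.

We next prove \eqref{E3} by Plancherel's theorem.
Set $m=\min\{h,1/k\}$ and $\theta(z)=e^{-k|z-h|/2}$.
From $\operatorname{Re}\mu\ge k$ we get $k|G|+|\partial_zG|\lesssim e^{-k|z-s|}$.
For $0<s<h$ we also have $|z-s|+(h-s)\ge\frac12(|z-h|+h-s)$.
Hence $k|V|+|\partial_zV|\lesssim m\theta|\hat\sigma|$.
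The formula for $\Phi$ and the relation $\partial_z\Phi=V-k\Phi$ now give
\begin{equation}\label{PB}
k^2|\Phi|+k|\partial_z\Phi|+|\partial_z^2\Phi|\lesssim m\theta|\hat\sigma| .
\end{equation}
The function $W$ solves $(k+\partial_z)W=g$ with $W(0)=-\partial_z^2\Phi(0)$.
Therefore
\[
|W(z)|\lesssim\Big(me^{-kh/2-kz}+\int_0^{\min\{z,h\}}e^{-k(z-s)-k(h-s)}ds\Big)|\hat\sigma|\lesssim m\theta|\hat\sigma| .
\]
We have $q=kW-g$ and $\ep\partial_ta=-\nabla'W-\Delta a$.
So the transforms of $\nabla^2a$, $\ep\partial_ta$ and $q$ are bounded by $C(km\theta+1_{z<h})|\hat\sigma|$.
Those of $\nabla a$ and $ka$ are bounded by $Cm\theta|\hat\sigma|$.
In $L^2(0,\infty)$,
\[
\|km\theta\|\lesssim mk^{1/2}\le h^{1/2},\qquad
\|zkm\theta\|+\|m\theta\|\lesssim (kmh+m)k^{-1/2}\le 2hk^{-1/2},
\]
while $\|1_{z<h}\|=h^{1/2}$ and $\|z1_{z<h}\|\le h^{3/2}\le hK^{-1/2}$.
Since $k\ge K$, this proves \eqref{E3}.

It remains to prove \eqref{E2}.
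For $z\le2h$, \eqref{PB} gives $|\zeta|\lesssim h|\hat\sigma|$, which suffices.
The bound $|G(z,s)|\le se^{-k|z-s|}$ yields $|V(z)|\le h^2e^{-k(z-h)_+}|\hat\sigma|$, and then $|\Phi(z)|\le h^2ze^{-k(z-h)}|\hat\sigma|$.
For $z\ge2h$ we obtain
\[
|\zeta|\lesssim k|V|+k^2|\Phi|\lesssim h^2k(1+kz)e^{-kz/2}|\hat\sigma| .
\]
The integral $\int_0^\infty zk^2(1+kz)^2e^{-kz}dz$ is finite and independent of $k$, so \eqref{E2} follows.
\end{proof}

\section{Trace estimates}\label{TR}

From now on $\Omega$ is piecewise $C^3$.
We begin with one patch of the wall.

\begin{proposition}\label{LOC}
Let $u$ be a weak flow with force $F$, and let $r$, $X$, $U$ be as in Lemma \ref{NC}.
Let $0<h\le r/4$ and $\tau>0$, and put
\[
E=\int_0^\tau\!\!\int_U|\nabla u|^2,\qquad S=\tau r^{n-1}.
\]
Then
\begin{multline*}
\int_0^\tau\!\!\int_{|y|<r}\big|(u\cdot\nabla d)(X(y,h),t)\big|\,dy\,dt
\lesssim \ep h^2E+h^2\Big(\log\frac rh\Big)^{1/2}\|F\|_\infty S\\
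+\big(h^{7/6}r^{-2/3}+h^{1/2}r^2\big)(SE)^{1/2}+\ep h\|u_0\|_{L^1(U)} .
\end{multline*}
\end{proposition}

\begin{proof}
We use the notation $v$, $P$ of Lemma \ref{NC}.
Thus $\dv v=0$, and the norm of $P$ in $L^2(Z\times(0,\tau))$ is at most $CE^{1/2}$.
All time integrals below are over $(0,\tau)$.
Write $w=(Mv)_n=J^{-1}v_n$ for the normal velocity.
Choose a smooth cutoff $\chi(y,z)$, supported in $\{|y|<2r,\ z<r\}$ and equal to $1$ on $\{|y|\le r,\ z\le r/2\}$, with $|\nabla^j\chi|\lesssim r^{-j}$ for $j\le2$.

By duality it suffices to estimate $\iint\sigma\,(\chi w)|_{z=h}$ for $\sigma\in C_c^\infty(\{|y|<r\}\times(0,\tau))$ with $|\sigma|\le1$.
Note that $\|\sigma\|_2\lesssim S^{1/2}$.
Set
\[
K=h^{-1/3}r^{-2/3},\qquad\text{so that}\quad r^{-1}\le K\le h^{-1}.
\]
Fix $\beta\in C_c^\infty(\R^{n-1})$ equal to $1$ on the unit ball.
Let $\sigma^\flat$ have transform $\beta(\xi/K)\hat\sigma$, and let $\sigma^\sharp=\sigma-\sigma^\flat$.
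Then $\|\sigma^\sharp\|_\infty\lesssim1$ and $\|\sigma^\sharp\|_2\lesssim S^{1/2}$.

For the low frequencies we use $v_n(\cdot,h)=-\int_0^h\dv'v'\,dz$ and integrate by parts in $y$.
This gives
\begin{equation}\label{LOW}
\begin{aligned}
\Big|\iint\sigma^\flat(\chi w)|_{z=h}\Big|
&\le\big\|\nabla'\big(\sigma^\flat(\chi J^{-1})|_{z=h}\big)\big\|_2\;h^{3/2}\,\|v/z\|_2\\
&\lesssim Kh^{3/2}(SE)^{1/2}.
\end{aligned}
\end{equation}

For the high frequencies let $a,\zeta,q,N$ be given by Proposition \ref{EXT} for $\sigma^\sharp$.
We cut off the potential $a$ and set
\[
\vartheta=\big(\partial_z(\chi a),-\dv'(\chi a)\big)=\chi\zeta+\varpi,\qquad
\varpi=(a\,\partial_z\chi,-a\cdot\nabla'\chi).
\]
This field is divergence free and vanishes on $\partial Z$ and for $t\ge\tau$.
Define $\psi$ by $\psi\circ X=J^{-1}A\vartheta$ in $U$ and by zero elsewhere.
By Lemma \ref{NC} (i) it is admissible in \eqref{WF}.
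Let $I$ denote the common value of the two sides of \eqref{WF}.

We first estimate $I$ from the right-hand side.
By \eqref{E1}, $|\varpi|\lesssim h^2/r$ and $|\vartheta|\lesssim h^2/(z+h)$ in $Z$.
Hence
\[
\ep\iint|u\cdot\nabla u||\psi|\lesssim\ep h^2\iint_Z\frac{|v|}{z}\,|(\nabla u)\circ X|\lesssim\ep h^2E,
\]
and the initial term is at most $C\ep h\|u_0\|_{L^1(U)}$.
By the Cauchy--Schwarz inequality and \eqref{E2},
\[
\iint_Z|\vartheta|\lesssim\Big(\iint_Z\frac1{z+h}\Big)^{1/2}\|(z+h)^{1/2}\zeta\|_2+h^2S
\lesssim h^2\Big(\log\frac rh\Big)^{1/2}S .
\]
Therefore
\begin{equation}\label{RHS}
|I|\lesssim\ep h^2E+h^2\Big(\log\frac rh\Big)^{1/2}\|F\|_\infty S+\ep h\|u_0\|_{L^1(U)} .
\end{equation}

We now compare the left-hand side of \eqref{WF} with Green's formula for $\zeta$.
Introduce
\[
\mathcal R=\Big(r^2+\frac zr\Big)N+\frac{|\nabla a|}{r}+\frac{|a|}{r^2}.
\]
Since $r\le1$, Lemma \ref{NC} (ii), (iii) give
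\begin{equation}\label{LHS}
I=\iint_Z\big(-\ep Mv\cdot\partial_t\vartheta+\nabla v:\nabla\vartheta\big)+O\Big(\iint_ZP\mathcal R\Big).
\end{equation}
The field $\eta=\chi Mv$ vanishes on $\partial Z$ and has $\eta_n=\chi w$.
Testing \eqref{ADJ} with it, we get
\begin{equation}\label{GF}
\iint\sigma^\sharp(\chi w)|_{z=h}=\iint_Z\big(-\ep\eta\cdot\partial_t\zeta+\nabla\eta:\nabla\zeta-q\dv\eta\big).
\end{equation}
The bounds for $M$ and $\chi$ imply
\begin{gather*}
|\nabla\eta-\chi\nabla v|\lesssim(r^2+z/r)P,\qquad
|\nabla\vartheta-\chi\nabla\zeta|\lesssim r^{-1}|\nabla a|+r^{-2}|a|,\\
\ep|Mv\cdot\partial_t\vartheta-\eta\cdot\partial_t\zeta|=\ep|Mv\cdot\partial_t\varpi|\lesssim (z/r)PN .
\end{gather*}
As $\dv v=0$, the first of these also gives $|\dv\eta|\lesssim(r^2+z/r)P$.
Thus the integrands in \eqref{LHS} and \eqref{GF} differ by at most $CP\mathcal R$.
By \eqref{E3} and $K\ge1/r$,
\[
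\|\mathcal R\|_2\lesssim\big(r^2h^{1/2}+r^{-1}hK^{-1/2}\big)S^{1/2}.
\]
We conclude that
\[
\Big|\iint\sigma^\sharp(\chi w)|_{z=h}\Big|\lesssim|I|+\big(r^2h^{1/2}+r^{-1}hK^{-1/2}\big)(SE)^{1/2}.
\]
Our choice of $K$ gives $Kh^{3/2}=r^{-1}hK^{-1/2}=h^{7/6}r^{-2/3}$.
Together with \eqref{LOW} and \eqref{RHS} this proves the proposition.
\end{proof}

We now add up the patches.

\begin{theorem}\label{WALL}
There are $\delta_0\in(0,1/e)$ and $C$, depending only on $\Omega$, such that every weak flow with force $F$ and $D=\langle|\nabla u|^2\rangle<\infty$ satisfies
\[
\frac1\delta\big\langle1_{\Gamma_\delta}|u\cdot\nabla d|\big\rangle
\le C\Big(\ep\delta^2D+\delta^2\Big(\log\frac1\delta\Big)^{1/2}\|F\|_\infty+\delta D^{1/2}\Big)
\]
for $0<\delta\le\delta_0$.
\end{theorem}

\begin{proof}
Let $c_1=\min\{c_0/L,1/100\}$ and
\[
r(p)=c_1\min\{\delta^{1/4},\operatorname{dist}(p,\Sigma)\},\qquad\Gamma'=\{p\in\Gamma\mid r(p)\ge4\delta\}.
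\]
Then $r(p)\le c_0\rho(p)$.
We take $\delta_0$ so small that $c_1\delta^{1/4}\ge4\delta$.
Choose a maximal family of points $p_i\in\Gamma'$ such that the balls $B_{r_i/4}(p_i)$, $r_i=r(p_i)$, are disjoint.
The function $r$ has Lipschitz constant at most $1/100$.
Hence the balls $B_{r_i}(p_i)$ cover $\Gamma'$, and the balls $B_{4r_i}(p_i)$ have bounded overlap.
In particular
\begin{equation}\label{AREA}
\sum_ir_i^{n-1}\lesssim\mathcal H^{n-1}(\Gamma)\lesssim1 .
\end{equation}

If $r_i<c_1\delta^{1/4}$ and $\varrho\le r_i<2\varrho$, then $B_{r_i/4}(p_i)$ lies within distance $C\varrho$ of $\Sigma$.
By Definition \ref{PW} (ii) there are at most $C\varrho^{2-n}$ such indices, so they contribute at most $C\varrho$ to the sum in \eqref{AREA}.
Summing over dyadic $\varrho\ge\delta$, we find
\begin{equation}\label{SUM}
\sum_i\big(\delta^{7/6}r_i^{-2/3}+\delta^{1/2}r_i^2\big)^2r_i^{n-1}
\lesssim\delta^2+\sum_{\varrho\ge\delta}\delta^{7/3}\varrho^{-1/3}\lesssim\delta^2 .
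\end{equation}
Here the first term accounts for $\delta r_i^4\le\delta^2$ and for the patches with $r_i=c_1\delta^{1/4}$.

Let $\Omega'$ be the set of points of $\Gamma_\delta$ having a nearest boundary point in $\Gamma'$.
It is covered by the sets $X_i(\{|y|<r_i,\ 0<z<\delta\})$, where $X_i$ is the coordinate map at $p_i$.
Apply Proposition \ref{LOC} in each patch, average over $h\in(0,\delta)$, and sum over $i$.
We use the bounded overlap, \eqref{AREA}, \eqref{SUM} and the Cauchy--Schwarz inequality.
After division by $\tau$ the initial term disappears as $\tau\to\infty$.
This bounds $\delta^{-1}\langle1_{\Omega'}|u\cdot\nabla d|\rangle$ by the right-hand side in the theorem.

The set $\Omega''=\Gamma_\delta\setminus\Omega'$ lies within distance $C\delta$ of $\Sigma$, so $|\Omega''|\lesssim\delta^2$.
By Hardy's inequality,
\[
\frac1\delta\int_{\Omega''}|u|\le|\Omega''|^{1/2}\|u/d\|_2\lesssim\delta\|\nabla u\|_2 .
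\]
Averaging in time completes the proof.
\end{proof}

\begin{remark}\label{SHARP}
For the linear problem in the half space a bounded force does produce the square root of the number of scales.
Take $\ep=0$, $k_j=2^{-j}/h$ and
\[
F=e_n\sum_{j=1}^{j_0}\cos(k_jy_1)\,1_{[1/k_j,2/k_j)}(z),\qquad |F|\le1 .
\]
By \eqref{PHI} with $\mu=k$, the bounded solution has $u_n(y,h)=\sum_j b_j\cos(k_jy_1)$ with $b_j\simeq h^2$.
This series is lacunary, so the mean of $|u_n(\cdot,h)|$ is comparable to $h^2j_0^{1/2}$ \cite[Chapter V]{Zy}.
To remove the remaining logarithm along these lines one would have to use more about $T$ than its boundedness.
\end{remark}

\section{Heat transport}\label{HT}

In this section constants may also depend on the Lipschitz norms of $\phi$ and $T_b$.
Let $(u,T)$ be a Leray--Hopf solution, and set
\[
\Nu=\langle|\nabla T|^2\rangle,\qquad D=\langle|\nabla u|^2\rangle,\qquad
Q=\frac1\delta+\frac1\delta\big\langle1_{\Gamma_\delta}|u\cdot\nabla d|\big\rangle+\delta^{3/2}D^{1/2}.
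\]
The following lemma is the usual reduction to the boundary layer (compare \cite{DC}, \cite{Se}), written for a general container.

\begin{lemma}\label{RED}
For $0<\delta\le\delta_0$ we have $\Nu\lesssim Q$ and $D\lesssim\Ra\,Q$.
\end{lemma}

\begin{proof}
Let $\chi_\delta=(1-d/\delta)_+$.
Hardy's inequality gives $\int_{\Gamma_\delta}|u|\lesssim\delta^{3/2}\|\nabla u\|_2$.
Hence for $f=T_b$ and $f=\phi$,
\begin{equation}\label{CUT}
\|\nabla(f\chi_\delta)\|_2^2\lesssim\delta^{-1},\qquad\big\langle|u\cdot\nabla(f\chi_\delta)|\big\rangle\lesssim Q .
\end{equation}

Since $T$ is bounded, \eqref{WT} shows that $\partial_tT\in L^2(0,\tau;(H^1_D)')$.
We may therefore test with $T-\Theta$, where $\Theta=T_b\chi_\delta$.
As $\int Tu\cdot\nabla T=0$,
\[
\frac12\frac d{dt}\|T-\Theta\|_2^2+\|\nabla T\|_2^2=\int_\Omega\nabla T\cdot\nabla\Theta-\int_\Omega Tu\cdot\nabla\Theta .
\]
The function $T-\Theta$ is bounded.
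Averaging in time and using Young's inequality and \eqref{CUT}, we get $\Nu\lesssim Q$.

Next test \eqref{WT} with $\eta=\phi(1-\chi_\delta)\in H^1_0(\Omega)$.
This gives
\[
\int_\Omega Tu\cdot\nabla\phi=\int_\Omega Tu\cdot\nabla(\phi\chi_\delta)+\int_\Omega\nabla T\cdot\nabla\eta+\frac d{dt}\int_\Omega T\eta .
\]
By \eqref{CUT}, $\langle Tu\cdot\nabla\phi\rangle\lesssim Q+\Nu^{1/2}\delta^{-1/2}\lesssim Q$.
Now \eqref{EI} yields $D\lesssim\Ra\,Q$.
\end{proof}

\begin{theorem}\label{MAIN}
Let $\Omega\subset\R^n$, $n=2,3$, be a bounded piecewise $C^3$ domain.
There is a constant $C$, depending only on $\Omega$ and the Lipschitz norms of $\phi$ and $T_b$, such that for $\Ra\ge e$ and $0<\Pra\le\infty$ every Leray--Hopf solution of \eqref{BS} satisfies
\[
\Nu+\frac{\langle|\nabla u|^2\rangle}{\Ra}\le C\Big((\Ra/\Pra)^{1/2}+\Ra^{1/3}(\log\Ra)^{1/6}\Big).
\]
The same holds in the horizontally periodic layer $0<x_n<1$ with $\phi=x_n$, $T_b=1-x_n$ and $\Gamma_D=\Gamma$, with a constant independent of the periods.
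\end{theorem}

\begin{proof}
Write $\lambda(\delta)=(\log(1/\delta))^{1/2}$.
We apply Theorem \ref{WALL} with $\|F\|_\infty\lesssim\Ra$ and insert $D\lesssim\Ra\,Q$.
For $\delta\le\delta_0$ this gives
\[
Q\le C_1\Big(\delta^{-1}+\delta^2\lambda(\delta)\Ra+\ep\delta^2\Ra\,Q+\delta(\Ra\,Q)^{1/2}\Big).
\]
Let $B=(\ep\Ra)^{1/2}+\Ra^{1/3}(\log\Ra)^{1/6}$ and $\delta=c/B$, where $c\le\delta_0$ and $C_1c^2\le1/4$.
Then $C_1\ep\delta^2\Ra\le1/4$.
Also $C_1\delta(\Ra\,Q)^{1/2}\le Q/4+C_1^2\delta^2\Ra$.
Since $Q$ is finite, we obtain
\[
Q\lesssim\delta^{-1}\big(1+\delta^3\lambda(\delta)\Ra\big).
\]
The function $\delta^3\lambda(\delta)$ is increasing on $(0,\delta_0]$, and $\delta\le c\,\Ra^{-1/3}(\log\Ra)^{-1/6}$.
Hence $\delta^3\lambda(\delta)\Ra\lesssim1$ and $Q\lesssim B$.
Lemma \ref{RED} gives the assertion.

In the periodic layer we replace the period cell by a multiple with all sides at least $1$.
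This does not change the averages.
The proofs then apply with $\Sigma=\emptyset$ and $\gamma=0$.
The sums in \eqref{AREA} and \eqref{SUM}, and the measure of $\Gamma_\delta$, acquire a factor equal to the horizontal area of the cell.
This factor cancels against $|\Omega|$ in the definition of $\langle\cdot\rangle$, and all other constants are absolute.
\end{proof}

\begin{remark}
No relation between $\phi$ and the walls was used.
Theorem \ref{MAIN} therefore covers the usual cylindrical cell with insulated side wall, tilted and side-heated cells, spherical shells with radial gravity, and plates with a fixed piecewise smooth roughness.
The constant depends on the shape, so nothing is claimed for a roughness that is refined as $\Ra$ grows.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{NC}]
For small $c_0$ the map $X$ is a diffeomorphism with $d\circ X=z$ and $(\nabla d)\circ X=\nu$; see \cite[Section 14.6]{GT}.
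Its derivatives up to second order are bounded because $\gamma\in C^3$.

The columns of $A$ are $(e_j,\partial_j\gamma)+z\partial_j\nu$ for $j<n$, and $\nu$.
As observed in \cite[Appendix]{GG}, the first $n-1$ columns are orthogonal to the last, since $|\nu|=1$.
Thus $H=A^\top A$ is block diagonal with $H_{nn}=1$.
For $i,j<n$ we have
\[
H_{ij}=\delta_{ij}+\partial_i\gamma\,\partial_j\gamma+O(z)=\delta_{ij}+O(r^2+z),
\]
because $|\nabla\gamma|\lesssim r$.
Since $J=(\det H)^{1/2}$ and $M=H/J$, the bounds for $M$ and $J$ follow.

The formula for $\dv v$ is the Piola identity.
Hardy's inequality on each segment $z\mapsto X(y,z)$ gives
$\|(u\circ X)/z\|_{L^2(Z)}\lesssim\|\nabla u\|_{L^2(U)}$.
Together with $|v|\lesssim|u\circ X|$ and $|\nabla v|\lesssim(|\nabla u|+|u|)\circ X$, this proves (i).
Assertion (ii) follows from $u\circ X=J^{-1}Av$, $\psi\circ X=J^{-1}A\vartheta$ and the block form of $H$.

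Finally, the chain rule gives
\[
(\nabla u)\circ X=J^{-1}A(\nabla v)A^{-1}+O(|v|),
\]
and likewise for $\psi$.
The product of the two principal parts, multiplied by $J$, equals
\[
J^{-1}\operatorname{tr}\big(H\,\nabla v\,H^{-1}(\nabla\vartheta)^\top\big)
=\nabla v:\nabla\vartheta+O\big((r^2+z)|\nabla v||\nabla\vartheta|\big).
\]
The other products are bounded by
$C(|v||\nabla\vartheta|+|\nabla v||\vartheta|+|v||\vartheta|)\lesssim P(z|\nabla\vartheta|+|\vartheta|)$.
This proves (iii).
\end{proof}

\end{document}
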